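\documentclass[11pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bits}{\{0,1\}}
\newcommand{\KC}{\mathrm{C}}
\newcommand{\KP}{\mathrm{K}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\ptt}{\le^{\mathrm{p}}_{\mathrm{tt}}}
\newcommand{\mass}{\operatorname{mass}}

\title{Random strings can solve the Halting Problem\\ non-adaptively in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for a suitable universal decompressor, the set of Kolmogorov random strings is hard for the Halting Problem under polynomial-time \emph{truth-table} reductions. This holds for both plain and prefix complexity. It settles the question, going back to Allender, Buchrman and Kouck\'y, of whether Kummer's truth-table reduction can be replaced by an efficient one. We also find, up to logarithmic factors, how many queries to the random strings are needed on programs of length $n$: the answer is $n$ for adaptive reductions and $n^2$ for non-adaptive ones. The lower bounds hold for every universal decompressor and every computable running time.
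\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A string is called random if no program shorter than the string prints it. To make this precise one chooses a type of Kolmogorov complexity, plain ($\KC$) or prefix ($\KP$), and a universal decompressor $U$. This gives the sets
\[
R_{\KC_U}=\{y:\KC_U(y)\ge |y|\},\qquad R_{\KP_U}=\{y:\KP_U(y)\ge |y|\}.
\]
We write $R_U$ in statements that apply to both. The definitions are recalled in Section~\ref{sec:def}.

Each of these sets computes the Halting Problem $H$, the set of programs that halt on the empty input. The textbook reduction has no computable time bound. How efficient can a reduction from $H$ to $R_U$ be?

For polynomial-time \emph{Turing} reductions and plain complexity, the question was raised by Allender~\cite{ea} and answered by Milovanov: $H\in\PP^{R_{\KC_U}}$ holds for some $U$~\cite{m25} and fails for others~\cite{m26}. The positive result relies on adaptivity. Its algorithm is randomized, and it is derandomized by using the oracle to build a long random string, a few bits at a time.

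A \emph{truth-table} reduction must write down all its queries before it sees any answer. In polynomial time, all its queries on input $x$ have complexity at most $\KC_U(x)+O(\log|x|)$, so it cannot manufacture randomness. Such reductions have been the main object of study in this area~\cite{kum,abk,bfkl,afg,adfht,abfl,cdelm}, and they were expected to be weak. The guiding intuition was that, when the problem being solved is decidable, only queries of length $O(\log|x|)$ are of any use (see the introduction of~\cite{abfl}). This would put every such problem in $\PP/\mathrm{poly}$, and it would rule out a reduction from $H$.

We show that polynomial-time truth-table reductions ($\ptt$) to the random strings can be as strong as reductions to $H$ itself.

\begin{theorem}\label{thm:main}
Both for plain and for prefix complexity, there is a universal decompressor $U$ such that $A\ptt R_U$ for every computably enumerable set $A$. In particular, $H\ptt R_U$.
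\end{theorem}

The decompressor can be obtained from any given universal decompressor by adding one extra mode. For this $U$ every decidable set reduces to $R_U$, however large its circuit complexity. More precisely, we can say exactly what is efficiently truth-table reducible to some set of random strings.

\begin{corollary}\label{cor:union}
Both for plain and for prefix complexity, a set $A$ satisfies $A\ptt R_U$ for some universal $U$ if and only if its characteristic function is the limit of a computable approximation that changes at most $\mathrm{poly}(|x|)$ times on each input $x$.
\end{corollary}

So running time is not an obstacle that applies to all decompressors. The number of queries is such an obstacle, and we determine it almost exactly. By a \emph{reduction} we mean an oracle machine that halts on every input with every oracle. We count its queries in the worst case over inputs of length at most $n$ and over oracles.

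\begin{theorem}\label{thm:upper}
Both for plain and for prefix complexity:
\begin{enumerate}
\item for some universal $U$, there is a polynomial-time reduction from $H$ to $R_U$ with $O(n)$ adaptive queries;
\item for some universal $U$, there is a reduction from $H$ to $R_U$ with $O(n^2)$ non-adaptive queries.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $U$ be any universal decompressor.
\begin{enumerate}
\item Every reduction from $H$ to $R_U$ makes $\Omega(n/\log n)$ queries.
\item Every non-adaptive reduction from $H$ to $R_U$ makes $\Omega(n^2/\log n)$ queries in the plain case, and $\Omega(n^2/(\log n\log\log n))$ queries in the prefix case.
\end{enumerate}
\end{theorem}

We do not claim polynomial time in Item~2 of Theorem~\ref{thm:upper}. The polynomial-time reduction of Theorem~\ref{thm:main} makes a larger polynomial number of queries.

\subsection*{Related works}

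Kummer~\cite{kum} proved that $H$ is truth-table reducible to $R_{\KC_U}$ for every $U$, in some computable time. For prefix complexity this fails for some $U$~\cite{mp}. Allender, Buhrman and Kouck\'y~\cite{abk} studied the running time of such reductions. They found a $U$ for which doubly exponential time suffices. In the other direction, they showed that decidable sets with \emph{monotone} polynomial-time truth-table reductions to $R_{\KC_U}$ lie in $\PP/\mathrm{poly}$, and they obtained bounds of the same kind for reductions with few queries. The general case remained open. Their result shows that the reduction in Theorem~\ref{thm:main} cannot be made monotone, and~\cite{m26,mp} show that the theorem cannot hold for every $U$.

The closest earlier result is Milovanov's adaptive reduction~\cite{m25}. Theorem~\ref{thm:main} strengthens it by removing adaptivity, and Theorem~\ref{thm:upper} strengthens it by making the number of queries nearly optimal.

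A different line of work concerns the sets that reduce to $R_U$ for \emph{all} $U$~\cite{abkmr,bfkl,afg,cdelm}. It was conjectured that for $\ptt$ these sets lie in $\PP/\mathrm{poly}$, and even in $\mathrm{BPP}$~\cite{adfht}. The $\PP/\mathrm{poly}$ bound holds for time-bounded complexity~\cite{abfl}, while Hirahara~\cite{hir} refuted the $\mathrm{BPP}$ conjecture under a complexity assumption. Our results concern individual decompressors and do not decide these conjectures.

Several of our tools are borrowed. The two-mode form of $U$ and the language of games are as in~\cite{m26}. Greedy on-line matching, with rejected requests passed to a smaller graph, comes from~\cite{mrs,bmvz}; it was combined with the dispersers of~\cite{tuz} in the work on short lists of short programs~\cite{bmvz,teu,zim}. A quadratic threshold also appears for those lists~\cite{bmvz}. In Section~\ref{sec:few} we store sets in expanders as in~\cite{bmrv}, use hash fingerprints as in~\cite{m25}, and grow random strings as in~\cite{bfnv}. The main new ingredient is the Key Lemma, which gives a write-once memory shared by inputs of all lengths and resistant to forgery.

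\subsection*{Roadmap}

Section~\ref{sec:overview} explains the plan, defines a combinatorial game and states the Key Lemma. Section~\ref{sec:def} collects definitions and cited results. Section~\ref{sec:constr} derives Theorem~\ref{thm:main} from the Key Lemma, which is proved in Section~\ref{sec:key}. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:few} and~\ref{sec:lower}. A few routine proofs are in the Appendix.

\section{Framework of the Proof}\label{sec:overview}

\subsection{The Architecture of the Universal Machine $U$}\label{subsec:arch}

Let $V$ be a universal decompressor and $d\ge1$ a constant. We will enumerate a set $G$ of strings of small density. The machine $U$ has two modes.
\begin{enumerate}
\item \textbf{Simulation Mode:} $U(0^dq)=V(q)$.
\item \textbf{Writing Mode:} inputs beginning with $1$ give each $y\in G$ a description of length $|y|-1$, and describe nothing else.
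\end{enumerate}
The first mode makes $U$ universal. The non-random strings of $U$ are exactly those in $B\cup G$, where
\begin{equation}\label{eq:B}
B=\{y:\text{ $y$ has a $V$-description shorter than $|y|-d$}\}.
\end{equation}
We therefore regard the oracle as a memory in which strings can be marked but never unmarked. \textbf{Alice} marks the strings of $G$, and she wants to record which programs halt. \textbf{Bob} marks the strings of $B$. He marks at most a $2^{-d}$ fraction of each length, but we have no control over which strings he marks or when.

\subsection{Moving Down: A Heuristic Description}

\paragraph{The Obstacle.}
Suppose Alice records the status of $x$ in some long strings computed from $x$. Bob can mark all of them at negligible cost, and if $x$ is simple he will. So information about $x$ must be kept in strings of length about $\KC_V(x)$, a length that the reduction does not know. Each such string is also read on behalf of many other inputs, of many different lengths. Moreover, Bob can forge a record as easily as he can destroy one.

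\paragraph{The Resolution.}
We treat the strings of each length $\ell$ as a separate \emph{level}. The record of $x$ starts at a high level, where there is room for everybody. Whenever something goes wrong for $x$ at level $\ell+1$, Alice writes a new record at level $\ell$. The reduction inspects all levels at once and believes the \emph{lowest} record it finds.

Level $\ell$ is half as large as level $\ell+1$. So the scheme works provided that the inputs in trouble at any level take up only a small part of its capacity. We now state this requirement as a game.

\subsection{The Local Game}\label{subsec:game}

A \emph{message} is a non-empty binary string. A \emph{scheme} consists of the following computable data.
\begin{itemize}
\item \textbf{Weights and ceilings.} Each message $u$ has a weight $w(u)$ and a ceiling $L(u)$. Both are positive integers depending only on $|u|$. For a set $Z$ of messages, $w(Z)=\sum_{u\in Z}w(u)$.
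\item \textbf{Tests.} For $1\le\ell\le L(u)$ and a set $N$ of marked strings, there is a bit $T_\ell(u,N)$ depending only on $N\cap\bits^\ell$.
\item \textbf{A strategy for Alice} in the game below.
\end{itemize}

The game at level $\ell\ge1$ involves only the messages with $L(u)\ge\ell$. Initially no string is marked. A \emph{play} is any finite sequence of moves of two kinds.
\begin{enumerate}
\item Bob marks a string of length $\ell$.
\item A message $u$ is \emph{requested}, for the first time in this play. In the same move Alice, following her strategy, marks at most $w(u)$ strings of length $\ell$.
\end{enumerate}
Let $S_\ell$ be the set of requested messages, $B_\ell$ the set of strings marked by Bob, and $N$ the set of all marked strings. A message $u$ is \emph{faulty} if at some position of the play so far the test gave the wrong answer, that is, $T_\ell(u,N)\ne[u\in S_\ell]$ for the values of $N$ and $S_\ell$ at that position. Let $F_\ell$ be the set of faulty messages.

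\begin{definition}[Memory]\label{def:memory}
Let $0<\rho\le1/4$ and $\eta=\rho/100$. A scheme is a \emph{$\rho$-memory} if the following two conditions hold for every $\ell\ge1$.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item The messages with ceiling $\ell$ have total weight at most $\eta 2^\ell/\ell^2$.
\item In every play at level $\ell$ with $w(S_\ell)+|B_\ell|\le\rho2^\ell$,
\[
w(F_\ell)\le \tfrac18\,w(S_\ell)+25\,|B_\ell|+\eta 2^\ell/\ell^2 .
\]
\end{enumerate}
\end{definition}

The size of the constant $25$ is unimportant, since we may increase $d$. The coefficient of $w(S_\ell)$ must be small: it prevents Alice's repairs from causing more faults than they cure.

\subsection{The Key Lemma: A Memory Readable in One Round}

\begin{lemma}[Key Lemma]\label{lem:key}
There is a $2^{-9}$-memory with $L(u)=2|u|+O(1)$ whose tests $T_\ell(u,N)$ are computable in time $\mathrm{poly}(|u|,\ell)$ with non-adaptive queries to $N$.
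\end{lemma}

\subsubsection*{Proof Idea of the Key Lemma}

A message $u$ has polynomially many candidate blocks of memory, given by a disperser. Alice takes one that is almost empty and writes the whole of $u$ there, in an error-correcting code. Then a block can be mistaken for at most one message, and destroying a record costs Bob a constant fraction of its weight.

The difficulty is that messages of different lengths need blocks of different sizes. We cannot give each size a region of its own, since Bob could wipe out the small regions. So blocks are nested, and a single mark might help to forge blocks of unboundedly many sizes at once.

To prevent this, we let every record carry the Haar function of its block. Haar functions of different blocks are orthogonal. Hence Alice's records contribute almost nothing to forgeries, and Bessel's inequality bounds the total size of forged blocks with no dependence on the number of sizes. Bessel's inequality applies to one fixed function, whereas forgeries occur at different times. We deal with this by using an encoding in which a readable cell always shows the \emph{first} mark made in it.

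\section{Definitions and Basic Properties}\label{sec:def}

Logarithms are binary, and ``c.e.'' means computably enumerable. A \emph{decompressor} is a partial computable function $U$ on binary strings, and $\KC_U(y)=\min\{|q|:U(q)=y\}$. It is \emph{universal} if $\KC_U\le\KC_{U'}+O(1)$ for every decompressor $U'$. In the \emph{prefix case} all decompressors are required to have prefix-free domains, and the complexity is denoted by $\KP_U$.

We use two standard facts about the prefix case~\cite{suv}. Kraft's inequality says that $\sum_y2^{-\KP_U(y)}\le1$. The Kraft--Chaitin theorem says that from an enumeration of pairs $(y_i,n_i)$ with $\sum_i2^{-n_i}\le1$ one can effectively build a prefix-free decompressor with one description of length $n_i$ for each $y_i$, and no other descriptions.

For Theorem~\ref{thm:lower} we make the usual assumption on the programming language in the definition of $H$: a string can be built into a program with linear overhead. Thus every c.e.\ set has a many-one reduction to $H$ that increases lengths at most linearly.

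\subsection*{Small sets}

Put $\mass(Y)=\sum_{y\in Y}2^{-|y|}$.

\begin{definition}
In the plain case, a set $Y$ of strings is \emph{$d$-small} if $|Y\cap\bits^\ell|\le2^{\ell-d}$ for all $\ell$. In the prefix case, it is \emph{$d$-small} if $\mass(Y)\le2^{-d}$.
\end{definition}

The second condition implies the first. The set $B$ in~\eqref{eq:B} is c.e.\ and $d$-small, by counting descriptions in the plain case and by Kraft's inequality in the prefix case. The following converse is standard and is proved in the Appendix.

\begin{proposition}\label{prop:small}
Let $U$ be universal. Let $Y_1,Y_2,\dots$ be uniformly c.e.\ sets such that $Y_d$ is $d$-small. Then $Y_d\cap R_U=\emptyset$ for all sufficiently large $d$.
\end{proposition}

\subsection*{Dispersers and expanders}

If $\Gamma(u)$ is a set for each $u\in X$, we write $\Gamma(X)=\bigcup_{u\in X}\Gamma(u)$.

\begin{theorem}[Ta-Shma, Umans, Zuckerman~\cite{tuz}; see also~\cite{zim}]\label{thm:tuz}
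There are a constant $c$ and a polynomial-time algorithm with the following property. Given $u\in\bits^n$ and an integer $k$ with $c\log(2n)\le k\le n$, the algorithm lists a set $D(u)\subseteq\bits^{m'}$, where $m'=m'(n,k)\ge k-c\log(2n)$. Every $X\subseteq\bits^n$ with $|X|\ge2^k$ satisfies $|D(X)|\ge2^{m'-1}$.
\end{theorem}

We need it in the following form, which is derived in the Appendix.

\begin{corollary}\label{cor:disp}
Given integers $n,t\ge1$, $m\ge0$ and a string $u\in\bits^n$, one can list in time $\mathrm{poly}(n,m,t)$ a set $\Gamma_{m,t}(u)\subseteq\bits^m$ so that every $X\subseteq\bits^n$ with $|X|\ge2^m/t$ satisfies $|\Gamma_{m,t}(X)|\ge2^{m-1}$.
\end{corollary}

The next theorem is used only for Item~1 of Theorem~\ref{thm:upper}. An \emph{$\alpha$-expander} is a regular undirected multigraph whose random-walk matrix has norm at most $\alpha$ on vectors with zero sum.

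\begin{theorem}[\cite{gg}; see {\cite[Sections 3 and 8]{hlw}}]\label{thm:exp}
\leavevmode
\begin{enumerate}
\item For every rational $\alpha>0$ and even $m\ge2$ there is an $\alpha$-expander on $\bits^m$ whose degree is a power of $4$ depending only on $\alpha$. Neighbors are computable uniformly in $\alpha$, and in polynomial time for fixed $\alpha$.
\item Let $a_1,\dots,a_J$ be a random walk in an $\alpha$-expander with $a_1$ uniform. Let $W_1,\dots,W_J$ be vertex sets of densities $\omega_1,\dots,\omega_J$. Then
\[
\Pr[a_i\in W_i\text{ for all }i]\le\prod_{i<J}\bigl(\sqrt{\omega_i\omega_{i+1}}+\alpha\bigr).
\]
\end{enumerate}
\end{theorem}

\section{Game-Based Construction of $G$}\label{sec:constr}

Fix a $\rho$-memory and a universal decompressor $V$, plain or prefix-free. Choose $d$ with $2^{-d}\le\rho/1000$, and let $B$ be the set~\eqref{eq:B}. Let
\[
A^*=\{1^e0z:\ z\text{ belongs to the $e$-th c.e.\ set}\}.
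\]
Every c.e.\ set reduces to $A^*$ by adding a fixed prefix, so it suffices to record $A^*$. The message $x0$ will mean ``$x$ has a record at this level'', and $x1$ will mean ``$x\in A^*$''. These two messages have the same weight and the same ceiling.

\subsection{Definition of $G$}

We play the games at all levels in parallel. Say that a string $x$ is \emph{admitted} to level $\ell\ge1$ if
\begin{itemize}
\item $\ell=L(x0)$, or
\item $\ell<L(x0)$ and at least one of $x0$, $x1$ has become faulty at level $\ell+1$.
\end{itemize}
The moves are generated by three rules.
\begin{enumerate}
\item If $y$ has been enumerated into $B$, Bob marks $y$ at level $|y|$.
\item If $x$ is admitted to level $\ell$, then $x0$ is requested at level $\ell$.
\item If $x$ is admitted to level $\ell$ and has been enumerated into $A^*$, then $x1$ is requested at level $\ell$.
\end{enumerate}
Whether a given move is called for can be decided from the finite history, and once it is called for it remains so. We dovetail the enumerations and the moves, one move at a time, so that every move that is ever called for is made exactly once. Alice follows the strategy of the memory. Let $G$ be the set of all strings she ever marks. It is c.e.

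\subsection{Correctness of the Construction: Resource Accounting}

At a given moment of the construction, put $s_\ell=w(S_\ell)/2^\ell$ and $\beta_\ell=|B_\ell|/2^\ell$. Thus $\beta_\ell\le\rho/1000$, and in the prefix case $\sum_\ell\beta_\ell\le\rho/1000$.

\begin{lemma}\label{lem:account}
At every moment, $s_\ell\le\rho/2$ for all $\ell$. In the prefix case, moreover, $\sum_\ell s_\ell\le\rho/2$. No message is ever faulty at level $1$.
\end{lemma}

\begin{proof}
Fix a moment. Only finitely many moves have been made, so $s_\ell=0$ for all large $\ell$. We argue by downward induction on $\ell$.

Suppose $s_{\ell+1}\le\rho/2$. Then (M2) applies to the play at level $\ell+1$. By (M1) and the definition of admission,
\[
w(S_\ell)\le\eta2^\ell/\ell^2+2\,w(F_{\ell+1}).
\]
Dividing by $2^\ell$ and using (M2), we obtain
\begin{equation}\label{eq:rec}
s_\ell\le\tfrac12s_{\ell+1}+100\beta_{\ell+1}+5\eta/\ell^2 .
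\end{equation}
The right-hand side is at most $\rho/4+\rho/10+\rho/20<\rho/2$. This completes the induction.

In the prefix case, sum~\eqref{eq:rec} over $\ell$. Since $\sum_\ell s_\ell$ is finite and $\sum_\ell\ell^{-2}<2$, we get
\[
\sum_\ell s_\ell\le200\sum_\ell\beta_\ell+20\eta\le\rho/5+\rho/5<\rho/2 .
\]
Finally, (M2) gives $w(F_1)\le2(\rho/16+\rho/40+\rho/100)<1$, so $F_1$ is empty.
\end{proof}

We can now implement the Writing Mode. By the lemma, $|G\cap\bits^\ell|\le2^{\ell-3}$ for all $\ell$. In the plain case, if $q$ is the $i$-th string of its length, let $U(1q)$ be the $i$-th string of length $|q|+2$ enumerated into $G$. In the prefix case, $\mass(G)\le1/8$. The Kraft--Chaitin theorem gives a prefix-free decompressor that describes each $y\in G$ with $|y|-2$ bits, and we let $U(1q)$ be its value on $q$.

In both cases $U$ is a universal decompressor of the same type as $V$. Its set of non-random strings is $N=B\cup G$, and $N$ contains at most a quarter of the strings of each length.

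\subsection{Proof of the Main Theorem}

\begin{lemma}[Lowest Record Lemma]\label{lem:lowest}
Let $p$ be the least level to which $x$ is ever admitted. At level $p$, the message $x0$ is requested, and $x1$ is requested if and only if $x\in A^*$. For $N=B\cup G$ we have
\[
T_\ell(x0,N)=0\ \text{ for all }\ell<p,\qquad T_p(x0,N)=1,\qquad T_p(x1,N)=[x\in A^*].
\]
\end{lemma}

\begin{proof}
The first assertion follows from Rules 2 and 3. Neither message is requested below level $p$.

Neither message is ever faulty at a level $\ell\le p$. For $\ell=1$ this is part of Lemma~\ref{lem:account}. For $\ell\ge2$, a fault would admit $x$ to level $\ell-1<p$.

Now take a moment by which all strings of $N$ of length at most $p$ have been marked and all requests of $x0$ and $x1$ at level $p$ have been made. At this moment the tests of $x0$ and $x1$ at levels $\ell\le p$ have their final values, and these values are correct.
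\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the memory of the Key Lemma. On input $x$, the reduction evaluates $T_\ell(x0,N)$ and $T_\ell(x1,N)$ for all $\ell\le L(x0)=2|x|+O(1)$. This takes polynomial time and one round of queries to $R_U$, the complement of $N$. The reduction then finds the least $p$ with $T_p(x0,N)=1$ and outputs $T_p(x1,N)$. (It outputs $0$ if there is no such $p$.) By Lemma~\ref{lem:lowest} it decides $A^*$.
\end{proof}

\textit{Remark.} Some papers call $y$ random if its complexity is at least $|y|/2$. Theorem~\ref{thm:main} holds for this definition too. Let $B$ consist of the $y$ such that $yy$ has a $V$-description shorter than $|y|-d$, let the Writing Mode print $yy$ instead of $y$, and query $yy$ instead of $y$.

\section{Proof of the Key Lemma}\label{sec:key}

In this section $\rho=2^{-9}$ and $\eta=\rho/100$.

\subsection{Weights and Codewords}

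For a message $u=u_1\dots u_n$, let $r$ be the least integer with $2^r>2n$. Put
\[
w(u)=4^r\le16n^2,\qquad L(u)=2n+c_0 .
\]
Choose the constant $c_0$ so that $2^n\cdot16n^2\le\eta2^{2n+c_0}/(2n+c_0)^2$ for all $n\ge1$. Then (M1) holds.

We use the Reed--Solomon code concatenated with the Hadamard code. Identify the field $\mathbb F_{2^r}$ with $\bits^r$, and let $P_u(X)=X^n+\sum_{i=1}^nu_iX^{n-i}$. For $v=(v',v'')\in\bits^r\times\bits^r$, let $c_u(v)$ be the inner product modulo $2$ of $P_u(v')$ and $v''$. The word $c_u$ has length $w(u)$ and is computable in time $\mathrm{poly}(n)$.

If $u\ne u'$ have the same weight, then $P_u-P_{u'}$ is a non-zero polynomial of degree less than $2^{r-1}$. It is non-zero at more than half of the points $v'$. Hence
\begin{equation}\label{eq:dist}
c_u\text{ and }c_{u'}\text{ differ in more than a quarter of their positions.}
\end{equation}

\subsection{Cells, Blocks and Tests}

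Fix a level $\ell$. If $w(u)>2^{\ell-2}$, we let $T_\ell(u,\cdot)=0$ and let Alice ignore a request of $u$. Such a message is not requested in the plays covered by (M2), so it is never faulty there. From now on we consider only the other messages.

\paragraph{Cells.}
A \emph{cell} is a string $z\in\bits^{\ell-2}$. It consists of the four strings $z\sigma$ with $\sigma\in\bits^2$. The cell is \emph{used} if at least one of them is marked. It \emph{shows} the symbol $\sigma$ if $z\sigma$ is marked and the other three are not. Note that a cell can only ever show the symbol that was marked in it first.

\paragraph{Blocks.}
For $r\ge1$ and an \emph{address} $a\in\bits^{\ell-2-2r}$, the \emph{block} $I_a$ is the set of the $4^r$ cells $av$ with $v\in\bits^{2r}$. Any two blocks are nested or disjoint. If $|I_a|=w(u)$, the \emph{pattern} of $u$ on $I_a$ assigns to the cell $av$ the symbol
\[
\pi_u(av)=\bigl(v_1,\ c_u(v)\bigr),
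\]
where $v_1$ is the first bit of $v$. A block $I$ \emph{displays} $u$ if $|I|=w(u)$ and at least $9/10$ of its cells $z$ show $\pi_u(z)$.

\paragraph{Tests.}
For a message $u$ of length $n$ and weight $4^r$, put $m=\ell-2-2r$ and $t=n^2\ell^2/\eta$. The \emph{candidates} of $u$ are the blocks $I_a$ with $a\in\Gamma_{m,t}(u)$, where $\Gamma_{m,t}$ is from Corollary~\ref{cor:disp}. We define
\[
T_\ell(u,N)=1\iff\text{some candidate of $u$ displays $u$.}
\]
To evaluate the test, we query all strings in all cells of all candidates. This is non-adaptive and takes time $\mathrm{poly}(n,\ell)$.

\paragraph{Alice's Strategy.}
A block is \emph{free} if at most $1/64$ of its cells are used. When $u$ is requested, Alice \emph{chooses} its first free candidate $I$ and marks $z\pi_u(z)$ for every unused cell $z\in I$. We say that these cells are \emph{written for $u$}. If no candidate is free, she does nothing, and $u$ is \emph{rejected}.

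Right after Alice chooses $I$ for $u$, the block $I$ displays $u$ and all its cells are used. So neither $I$ nor any block inside it is chosen later.

\subsection{Three Kinds of Faults}

It remains to verify (M2). Fix a play with $w(S_\ell)+|B_\ell|\le2^{\ell-9}$. Every faulty message $u$ is of at least one of the following kinds.
\begin{itemize}
\item \textbf{Rejected,} as defined above.
\item \textbf{Damaged:} a block was chosen for $u$ and later ceased to display $u$.
\item \textbf{Forged:} some block displayed $u$ at a moment when $u$ had not been requested.
\end{itemize}

\begin{lemma}\label{lem:rej}
The rejected messages have total weight at most $\eta2^\ell/\ell^2$.
\end{lemma}

\begin{proof}
At the end of the play at most $2^{\ell-9}$ cells are used, which is $1/128$ of all cells. Hence, among the blocks of any one size, fewer than half are not free. A block that is not free never becomes free again.

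Let $X$ be the set of rejected messages of length $n$. At the end of the play none of their candidates is free, so $|\Gamma_{m,t}(X)|<2^{m-1}$. By Corollary~\ref{cor:disp}, $|X|<2^m/t$. Therefore
\[
w(X)<\frac{2^{\ell-2}}{t}=\frac{\eta2^\ell}{4n^2\ell^2}.
\]
Summing over $n$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:dam}
The damaged messages have total weight at most $12|B_\ell|$.
\end{lemma}

\begin{proof}
Let $I$ be the block chosen for a damaged message $u$. At least $63/64$ of its cells were written for $u$. Alice never marks a string in a used cell, so each such cell $z$ shows $\pi_u(z)$ until Bob marks a string in it. Since $I$ ceased to display $u$, Bob has done this in at least $(63/64-9/10)|I|\ge w(u)/12$ of the cells written for $u$. No cell is written for two messages.
\end{proof}

\subsection{Forgeries and Orthogonality}

For a block $I=I_a$, define the Haar function $h_I$ on cells by $h_I(av)=(-1)^{v_1}$, and $h_I(z)=0$ for $z\notin I$. We use the inner product $\langle f,f'\rangle=\sum_zf(z)f'(z)$, so that $\|h_I\|^2=|I|$. If $I\subsetneq J$, then $h_J$ is constant on $I$, while $h_I$ sums to zero. Thus the functions $h_I$ are pairwise orthogonal.

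We compare two functions on cells, both determined by the whole play. The first describes what was actually written:
\[
g(z)=\begin{cases}(-1)^{\sigma_1}&\text{if $z\sigma$ is the first string marked in the cell $z$,}\\ 0&\text{if $z$ is never used.}\end{cases}
\]
The second describes what Alice meant to write:
\[
g_0=\sum_{J\text{ chosen}}h_J .
\]

\begin{lemma}\label{lem:energy}
$\|g-g_0\|^2\le w(S_\ell)/16+8|B_\ell|$.
\end{lemma}

\begin{proof}
Let $k(z)$ be the number of chosen blocks containing $z$, and let $\kappa(z)=\max(k(z)-1,0)$.

\textbf{Step 1: Chosen blocks rarely overlap.} For $j\ge1$ put $E_j=\{z:k(z)\ge j\}$. This set is the disjoint union of those chosen blocks $J$ that lie in exactly $j$ chosen blocks, counting $J$ itself. Consider one such $J$. A cell of $J\cap E_{j+1}$ lies in a chosen block strictly inside $J$. That block was chosen before $J$, so the cell was already used when $J$ was chosen. Since $J$ was free at that time, $|J\cap E_{j+1}|\le|J|/64$.

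Thus $|E_{j+1}|\le|E_j|/64$. As $|E_1|\le w(S_\ell)$, we get
\[
\|\kappa\|^2=\sum_{j\ge1}(2j-1)|E_{j+1}|\le w(S_\ell)\sum_{j\ge1}\frac{2j-1}{64^j}\le\frac{w(S_\ell)}{32}.
\]

\textbf{Step 2: Pointwise comparison.} If $z$ is never used, then $k(z)=0$ and $g(z)=g_0(z)=0$. If the first mark in $z$ is Alice's, then $g(z)=h_J(z)$ for one of the chosen blocks $J\ni z$, so $|g(z)-g_0(z)|\le\kappa(z)$. If the first mark is Bob's, then $|g(z)-g_0(z)|\le1+k(z)\le\kappa(z)+2$. There are at most $|B_\ell|$ cells of the last type. Using $(\kappa+2)^2\le2\kappa^2+8$, we conclude that
\[
\|g-g_0\|^2\le2\|\kappa\|^2+8|B_\ell|\le w(S_\ell)/16+8|B_\ell|. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:forg}
The forged messages have total weight at most $w(S_\ell)/8+13|B_\ell|$.
\end{lemma}

\begin{proof}
If a block $I$ displays $u$ at some moment, then the first symbols marked in at least $9/10$ of its cells agree with $\pi_u$. This has two consequences.

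First, $I$ displays at most one message during the entire play. Indeed, the codewords of two such messages would differ in at most $2/10$ of the positions, contrary to~\eqref{eq:dist}.

Second, $g=h_I$ on at least $9/10$ of $I$. Since $|g|\le1$,
\begin{equation}\label{eq:corr}
\langle g,h_I\rangle\ge\tfrac45|I| .
\end{equation}

For each forged message $u$, fix a block $I(u)$ and a moment at which $I(u)$ displayed $u$ although $u$ had not been requested. By the first consequence, the blocks $I(u)$ are distinct.

We claim that $I(u)$ is never chosen. Suppose it is chosen for some message. Then it displays that message, which must therefore be $u$. So the choice was made after the fixed moment. But from that moment on, at least $9/10$ of the cells of $I(u)$ are used, and the block is not free. This proves the claim.

By the claim and orthogonality, $\langle g_0,h_{I(u)}\rangle=0$. Bessel's inequality and~\eqref{eq:corr} now give
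\[
\|g-g_0\|^2\ \ge\sum_{u\text{ forged}}\frac{\langle g-g_0,\,h_{I(u)}\rangle^2}{|I(u)|}\ \ge\ \frac{16}{25}\sum_{u\text{ forged}}w(u).
\]
By Lemma~\ref{lem:energy}, the last sum is at most $\frac{25}{256}w(S_\ell)+\frac{25}{2}|B_\ell|$.
\end{proof}

Adding the bounds of Lemmas~\ref{lem:rej}, \ref{lem:dam} and~\ref{lem:forg} gives (M2). This proves the Key Lemma, and with it Theorem~\ref{thm:main}. \qed

\section{Reductions with Few Queries}\label{sec:few}

We prove Theorem~\ref{thm:upper} by running the construction of Section~\ref{sec:constr} with two other memories.

\subsection{From Expansion to Memory}

Fix a rational $\rho\le1/4$, and weights and ceilings satisfying (M1). Say that $u$ \emph{fits} level $\ell$ if $\ell\le L(u)$ and $w(u)\le\rho2^\ell$. Assume that only finitely many messages fit each level.

\begin{lemma}\label{lem:bloom}
Suppose that for every $u$ fitting level $\ell$ we can compute a set $\Gamma_\ell(u)\subseteq\bits^\ell$ of size at most $w(u)$. Suppose also that every set $Z$ of messages fitting level $\ell$ satisfies
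\begin{equation}\label{eq:lossless}
w(Z)\le4\rho2^\ell\implies|\Gamma_\ell(Z)|\ge\tfrac{17}{18}w(Z).
\end{equation}
Let $T_\ell(u,N)=1$ if and only if $u$ fits level $\ell$ and $|\Gamma_\ell(u)\cap N|\ge w(u)/2$. Let Alice mark all of $\Gamma_\ell(u)$ when a fitting message $u$ is requested, and ignore other requests. This scheme is a $\rho$-memory.
\end{lemma}

\begin{proof}
Fix a play with $w(S_\ell)+|B_\ell|\le\rho2^\ell$. Every requested message fits, and by~\eqref{eq:lossless} it passes the test from its request on. So a faulty message is one that passes the test while it is not yet requested.

List $S_\ell\cup F_\ell$ in the order in which the messages first become requested or faulty. A message requested in some move precedes those that become faulty in that move. If $u$ is faulty, then at least $w(u)/2$ strings of $\Gamma_\ell(u)$ lie in $B_\ell$ or in the sets $\Gamma_\ell(u')$ of earlier messages $u'$. Hence every initial segment $Z$ of the list satisfies
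\[
|\Gamma_\ell(Z)|\le|B_\ell|+w(Z)-\tfrac12w(Z\cap F_\ell).
\]
Suppose $w(Z)\le4\rho2^\ell$. Combining this bound with~\eqref{eq:lossless} and with $w(Z)\le w(S_\ell)+w(Z\cap F_\ell)$, we get
\begin{equation}\label{eq:bloom}
w(Z\cap F_\ell)\le\tfrac18w(S_\ell)+\tfrac94|B_\ell| .
\end{equation}
It follows that in fact $w(Z)\le\frac94\rho2^\ell$. The next message has weight at most $\rho2^\ell$, so the next initial segment again has weight at most $4\rho2^\ell$. By induction, \eqref{eq:bloom} holds for the whole list, and (M2) follows.
\end{proof}

\subsection{Quadratically Many Non-Adaptive Queries}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, Item 2]
Let $\rho=2^{-92}$, $w(u)=|u|+1$ and $L(u)=2|u|+c_0$, with $c_0$ large enough for (M1). For each $u$ fitting level $\ell$, form $\Gamma_\ell(u)$ by drawing $w(u)$ strings of length $\ell$ uniformly and independently.

Consider a set $Z$ of weight $W\le4\rho2^\ell$. Each of its $W$ draws repeats an earlier one with conditional probability at most $4\rho=2^{-90}$. So $Z$ violates~\eqref{eq:lossless} with probability at most $2^W(2^{-90})^{W/18}=16^{-W}$. There are at most $3^W$ sets of weight $W$, since such a set can be written as a word of length $W$ over $0$, $1$ and a separator. As $\sum_{W\ge1}(3/16)^W<1$, some choice of $\Gamma_\ell$ satisfies~\eqref{eq:lossless}. We find one by exhaustive search.

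Lemma~\ref{lem:bloom} gives a memory whose tests make at most $|u|+1$ non-adaptive queries. With this memory, the reduction from the proof of Theorem~\ref{thm:main} makes $O(n)$ queries at each of $O(n)$ levels.
\end{proof}

\subsection{Linearly Many Adaptive Queries}

We need a way to obtain a random string with few queries. The argument is that of~\cite{bfnv}; the Appendix gives a proof that covers both types of complexity.

\begin{proposition}\label{prop:grow}
Let $U$ be universal, and suppose that at least half of the strings of each length are in $R_U$. Given an even $m$, one can find a string of length $m$ in $R_U$ in time $\mathrm{poly}(m)$ with $O(m)$ queries to $R_U$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, Item 1]
\textbf{Step 1: The memory.} Let $\rho=2^{-6}$. For a message $u$, let $k$ be the least power of two with $k\ge2|u|+c_0$. Put $w(u)=2^k$ and $L(u)=2k-1$. The messages with a given $k$ have total weight at most $2^{3k/2+1}$, so (M1) holds if $c_0$ is large enough.

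Regard $\hat u=u10\dots0\in\bits^k$ as an element of the field $\mathbb F_{2^k}$, which can be constructed in time $\mathrm{poly}(k)$~\cite{shoup}. The message $u$ fits level $\ell$ exactly when $k+6\le\ell<2k$. For such $\ell$ and $a\in\bits^k$, let $y_\ell(u,a)$ be the string $a$ followed by the first $\ell-k$ bits of the product $a\cdot\hat u$. Put
\[
\Gamma_\ell(u)=\{y_\ell(u,a):a\in\bits^k\}.
\]
All messages fitting level $\ell$ have the same $k$. For two distinct ones, $|\Gamma_\ell(u)\cap\Gamma_\ell(u')|=2^{2k-\ell}$, because multiplication by $\hat u-\hat u'$ is a bijection. Hence $|\Gamma_\ell(Z)|\ge w(Z)-w(Z)^2/2^{\ell+1}$, which implies~\eqref{eq:lossless}. Let $U$ be built from the resulting memory.

Fix an input $x$. Let $k=O(|x|+1)$ be the parameter of $x0$ and $x1$, and let $p$ be the level from Lemma~\ref{lem:lowest}. That lemma gives $k+6\le p<2k$ and the following facts.
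\begin{itemize}
\item For $k+6\le\ell<p$, the string $y_\ell(x0,a)$ is non-random for fewer than half of all $a$.
\item The string $y_p(x0,a)$ is non-random for all $a$.
\item The string $y_p(x1,a)$ is non-random for all $a$ if $x\in A^*$, and for fewer than half of all $a$ otherwise.
\end{itemize}

\textbf{Step 2: The algorithm with a key.} Let $J=bk$, where $b$ is a large integer constant. A \emph{key} encodes a walk $a_1,\dots,a_J$ in the $\frac14$-expander on $\bits^k$, by its starting vertex and its edge labels. Keys are the strings of a certain even length $m=O(k)$. Given a key, we proceed as follows.
\begin{enumerate}
\item Set $\ell=k+6$. For $i=1,\dots,J$, increase $\ell$ by one if $y_\ell(x0,a_i)\in R_U$.
\item With the final value of $\ell$, accept if and only if $y_\ell(x1,a_i)\notin R_U$ for all $i$.
\end{enumerate}
This takes $2J$ queries, and $\ell$ never exceeds $p$.

Let the key be uniformly random. If the first phase ends below $p$, then $\ell$ was increased at fewer than $k$ steps. There are at most $(eb)^k$ possibilities for the set of these steps. Fixing this set determines the value of $\ell$ at every step, and at each of the other steps $a_i$ must lie in a fixed set of density less than $1/2$. In the product of Theorem~\ref{thm:exp}, all factors are at most $2$, and all but $2k$ of them are at most $3/4$. So the first phase ends below $p$ with probability at most
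\[
(eb)^k\,4^k\,(3/4)^{bk-1-2k}.
\]
If it ends at $p$, an error requires that $x\notin A^*$ and that all the strings $y_p(x1,a_i)$ are non-random. This has probability at most $(3/4)^{J-1}$. For $b$ large enough, the algorithm therefore errs on at most $2^{m-4k}$ keys.

\textbf{Step 3: Random keys are good.} A key on which the algorithm errs can be described by the following data:
\begin{itemize}
\item a self-delimiting code of $k$;
\item the input $x$, padded to $k$ bits;
\item the number of non-random strings of length less than $2k$, written with $2k$ bits;
\item the index of the key among the erring keys, written with $m-4k$ bits.
\end{itemize}
Indeed, the third item allows us to finish the enumeration of the non-random strings of those lengths, and then to simulate the algorithm on every key. The erring keys are those that give the minority answer. These descriptions form a prefix-free set and have length $m-k+O(\log k)$. So, for all but finitely many $x$, no key in $R_U$ leads to an error.

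The reduction obtains a key in $R_U$ by Proposition~\ref{prop:grow} and runs the algorithm of Step~2. The finitely many exceptional inputs are handled by a table.
\end{proof}

\section{Limits for Every Universal Decompressor}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The roles are reversed: we may declare a small set of strings non-random, and we want this to defeat the reduction whatever happens to the other strings.

\subsection{From Lower Bounds to Traps}

\begin{definition}[Trap]
Let $M$ be an oracle machine and $v$ a string. A \emph{$d$-trap for $M$ above $v$} is a triple of finite sets $X'\subseteq X\subseteq v\bits^*$ and $Y$ such that:
\begin{itemize}
\item $M$ halts on all inputs in $X$ with every oracle;
\item $Y$ is $d$-small;
\item for every oracle $Z$ disjoint from $Y$, the set of inputs in $X$ accepted by $M^Z$ differs from $X'$.
\end{itemize}
\end{definition}

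\begin{lemma}\label{lem:diag}
There is a c.e.\ set $A$ with the following property. If $U$ is universal and $M$ is a reduction from $A$ to $R_U$, then for some $v$ and $d$ there is no $d$-trap for $M$ above $v$.
\end{lemma}

\begin{proof}
By K\"onig's lemma, a machine that halts on an input with every oracle has a finite decision tree on that input. Hence being a trap is a c.e.\ property. For all $e,d\ge1$, search for a $d$-trap for the $e$-th oracle machine above $1^e01^d0$. If one is found, enumerate its set $X'$ into $A$ and stop this search. Different searches concern disjoint sets of inputs.

Suppose that $M$ is the $e$-th machine and that the search succeeds for every $d$. Let $Y_d$ be the small set of the trap found. By Proposition~\ref{prop:small}, $R_U$ is disjoint from $Y_d$ for some $d$. Then $M^{R_U}$ disagrees with $A$ on an input of this trap.
\end{proof}

In the next two lemmas we fix a reduction $M$, a string $v$ and $d\ge1$. We let $n$ be sufficiently large in terms of $d$, and we consider the inputs in $\Omega=v\bits^n$.

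\subsection{Adaptive Reductions}

The following argument has the form of the sunflower lemma: either some query is popular, or a random set catches many queries.

\begin{lemma}\label{lem:adaptive}
If $M$ makes at most $Q=\lfloor n/(6\log n)\rfloor$ queries on the inputs in $\Omega$, then there is a $d$-trap for $M$ above $v$.
\end{lemma}

\begin{proof}
We may assume that $M$ makes exactly $Q$ queries, all distinct. For $i=0,\dots,Q$ we construct a set $\Sigma_i\subseteq\bits^i$ of answer sequences, sets $X_\tau\subseteq\Omega$ for $\tau\in\Sigma_i$, and a finite set $Y_i$, such that:
\begin{enumerate}
\item $|X_\tau|\ge2^nn^{-5i}$ for all $\tau\in\Sigma_i$, and $\mass(Y_i)\le6i/n^2$;
\item for every oracle $Z$ disjoint from $Y_i$ there is $\tau\in\Sigma_i$ such that, on every input in $X_\tau$, the first $i$ answers received by $M^Z$ are $\tau$.
\end{enumerate}
For $i=0$ take the empty sequence, the set $\Omega$, and $Y_0=\emptyset$.

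For $\tau\in\Sigma_i$, let $\nu_\tau$ be the distribution of the query that $M$ asks after the answers $\tau$, on a uniformly random input in $X_\tau$. Suppose first that some string $y$ has $\nu_\tau(y)\ge n^{-5}$. Then we put both $\tau0$ and $\tau1$ into $\Sigma_{i+1}$, and let $X_{\tau0}=X_{\tau1}$ consist of the inputs in $X_\tau$ whose next query is $y$.

Call the remaining sequences $\tau$ \emph{spread}. The supports of their distributions contain at most $2^{2n}$ strings in total. The union of the supports therefore has mass at most $(2n+1)+1\le3n$, as one sees by considering the lengths up to $2n$ and the larger lengths separately. Form $Y'$ by including each string of this union independently with probability $n^{-3}$.

By Markov's inequality, $\mass(Y')\le6/n^2$ with probability at least $1/2$. For a spread $\tau$, the value $\nu_\tau(Y')$ is a sum of independent terms in $[0,n^{-5}]$ with expectation $n^{-3}$. By the Chernoff bound, it is less than $n^{-3}/2$ with probability at most $e^{-n^2/8}$. There are at most $2^n$ sequences $\tau$. So we can fix $Y'$ with $\mass(Y')\le6/n^2$ and $\nu_\tau(Y')\ge n^{-5}$ for all spread $\tau$.

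Put $Y_{i+1}=Y_i\cup Y'$. For each spread $\tau$, put only $\tau0$ into $\Sigma_{i+1}$, and let $X_{\tau0}$ consist of the inputs in $X_\tau$ whose next query is in $Y'$. Both conditions are preserved.

At the end, $|X_\tau|\ge2^{n/6}\ge|\Sigma_Q|$ for every $\tau\in\Sigma_Q$. So we can pick distinct inputs $x_\tau\in X_\tau$. Let $X$ be the set of these inputs, and let $X'$ consist of those $x_\tau$ that $M$ rejects after the answers $\tau$. Since $\mass(Y_Q)\le6/n\le2^{-d}$, the sets $X'$, $X$, $Y_Q$ form a $d$-trap.
\end{proof}

\subsection{Non-Adaptive Reductions}

Put $g=\lceil3\log n\rceil$. Put $k=d+1$ in the plain case and $k=d+1+\lceil\log g\rceil$ in the prefix case.

\begin{lemma}\label{lem:nonadaptive}
If $M$ is non-adaptive and makes at most $Q=n^2/(200gk)$ queries on the inputs in $\Omega$, then there is a $d$-trap for $M$ above $v$.
\end{lemma}

\begin{proof}
The interval $[n/4,n/2]$ contains at least $n/(5g)$ disjoint windows of $g$ consecutive integers. Choose a window $[h,h+g)$ such that an input in $\Omega$ has, on average, at most $5gQ/n$ queries with lengths in this window. At least $2^{n-1}$ inputs then have at most $t=10gQ/n=n/(20k)$ such queries.

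For each length $\ell$ in the window, independently select a uniformly random set of exactly $2^{\ell-k}$ strings of length $\ell$. Since $t\le2^{\ell-k-1}$, any given set of at most $t$ strings with lengths in the window is entirely selected with probability at least $2^{-(k+1)t}\ge2^{-n/10}$. So for some selection there are at least $2^{n-1-n/10}\ge2^h$ inputs all of whose queries in the window are selected. Let $X$ consist of exactly $2^h$ of them. Let $Y$ be the set of all queries of length at least $h$ made on inputs in $X$.

The strings of $Y$ of length at least $h+g$ have total mass at most $Q2^h2^{-h-g}\le1/n\le2^{-d-1}$. At each length in the window, $Y$ has density at most $2^{-k}$. By the choice of $k$, the set $Y$ is $d$-small.

If $Z$ is disjoint from $Y$, the outputs of $M^Z$ on $X$ depend only on which of the $2^h-1$ strings of length less than $h$ belong to $Z$. Since $|X|=2^h$, some subset $X'\subseteq X$ is never the set of accepted inputs.
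\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose a reduction from $H$ to $R_U$ makes at most $Q(n)$ queries on inputs of length at most $n$. Compose it with a many-one reduction of linear growth from the set $A$ of Lemma~\ref{lem:diag} to $H$. This gives a reduction $M$ from $A$ to $R_U$, non-adaptive if the original one is. By Lemma~\ref{lem:diag}, for some $v$ and $d$ there is no $d$-trap for $M$ above $v$.

On $v\bits^n$ the machine $M$ makes at most $Q(cn)$ queries, for some constant $c$. By Lemma~\ref{lem:adaptive}, $Q(cn)\ge n/(6\log n)$ for all large $n$. In the non-adaptive case, Lemma~\ref{lem:nonadaptive} gives $Q(cn)\ge n^2/(200gk)$ for all large $n$. Here $g=O(\log n)$, while $k=O(1)$ in the plain case and $k=O(\log\log n)$ in the prefix case. Since $Q$ may be taken non-decreasing, the theorem follows.
\end{proof}

\appendix

\section{Omitted Proofs}

\subsection*{Proof of Corollary~\ref{cor:union}}

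Suppose $A\ptt R_U$. Run the reduction on $x$ with the successive approximations to $R_U$ given by the enumeration of its complement. The answer to each query changes at most once, so the output changes only polynomially many times, and it converges to the correct value.

Conversely, suppose $A$ has a computable approximation with at most $q(|x|)$ changes, where $q$ is a polynomial. Increasing $q$ by one, we may assume that the approximation starts at $0$. The set of pairs $(x,j)$ such that the approximation changes at least $j$ times on $x$ is c.e. We have $x\in A$ exactly when this set contains $(x,j)$ for an odd number of $j\in\{1,\dots,q(|x|)\}$. Apply the reduction of Theorem~\ref{thm:main} to all these pairs in parallel. \qed

\subsection*{Proof of Proposition~\ref{prop:small}}

Every $y\in Y_d$ has length at least $d$. We describe $y$ by a self-delimiting code of $d$, followed by exactly $|y|-d$ bits. In the plain case, these bits give the index of $y$ in the enumeration of $Y_d\cap\bits^{|y|}$, and their number determines $|y|$. In the prefix case, they are provided by the Kraft--Chaitin theorem, which applies uniformly in $d$ because $\sum_{y\in Y_d}2^{-(|y|-d)}\le1$. Hence $y$ has complexity at most $|y|-d+2\log d+O(1)$ with respect to $U$. This is less than $|y|$ for large $d$. \qed

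\subsection*{Proof of Corollary~\ref{cor:disp}}

Let $k=m-\lceil\log t\rceil$, so that $2^k\le2^m/t$. If $k>n$, no set $X$ satisfies the hypothesis, and we put $\Gamma_{m,t}(u)=\emptyset$. If $k<c\log(2n)$, then $2^m\le2t(2n)^c$, and we put $\Gamma_{m,t}(u)=\bits^m$.

Otherwise, take the set $D(u)\subseteq\bits^{m'}$ from Theorem~\ref{thm:tuz}. If $m'\ge m$, truncate its strings to $m$ bits. If $m'<m$, extend them to $m$ bits in all possible ways; this multiplies the size of the list by at most $2t(2n)^c$. Neither operation decreases the fraction of strings covered by $D(X)$. \qed

\subsection*{Proof of Proposition~\ref{prop:grow}}

For $d\ge1$, consider the expanders of Theorem~\ref{thm:exp} with $\alpha=2^{-d-2}$. Let $Y_d$ be the set of strings $z$ of even length such that all neighbors of $z00$ are non-random. These sets are uniformly c.e.

Fix an even $j$. Let $f$ be the indicator function of the non-random strings of length $j+2$, let $\theta_j\le1/2$ be its mean, and let $P$ be the random-walk matrix. For $z\in Y_d\cap\bits^j$, the value of $P(f-\theta_j)$ at $z00$ is $1-\theta_j\ge1/2$. Therefore
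\[
\tfrac14\,|Y_d\cap\bits^j|\le\|P(f-\theta_j)\|^2\le\alpha^2\|f-\theta_j\|^2\le\alpha^2\theta_j2^{j+2}.
\]
So $Y_d$ has density at most $2^{-d}\theta_j$ at length $j$. In the prefix case $\sum_j\theta_j\le1$ by Kraft's inequality. Thus $Y_d$ is $d$-small in both cases.

By Proposition~\ref{prop:small}, we can fix $d$ with $Y_d\cap R_U=\emptyset$. Then for every random $z$ of even length, one of the $O(1)$ neighbors of $z00$ is random. Starting from the empty string, which is random, we reach length $m$ in $m/2$ steps of $O(1)$ queries each. \qed

\end{document}
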